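# A short proof of the Das–Lahiri central limit theorem in high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Das and Lahiri proved that a normalized sum of $n$ independent vectors in $\mathbb R^p$, with independent symmetric sub-Gaussian coordinates, is approximately Gaussian on all rectangles when $\log p=o(\sqrt n)$. We give a short, self-contained proof based on one application of Fourier inversion. It uses no Berry–Esseen bound, smoothing inequality, moderate deviation theorem or anti-concentration inequality. It yields the error bound $C(n^{-1}\log^2p+n^{-1/8})$, which also improves their result at the critical scale. For random signs, we show that the condition $\log p=o(\sqrt n)$ is necessary.

## 1. Introduction

Let $\phi$ and $\gamma$ be the standard normal density and law on $\mathbb R$, and let $Z\sim N(0,I_p)$. For a random vector $S$ in $\mathbb R^p$, put

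$$\rho(S)=\sup_A|P(S\in A)-P(Z\in A)|,$$

where $A$ ranges over all products of $p$ intervals, bounded or not.

### The Das–Lahiri theorem

Let $X_1,\dots,X_n$ be independent random vectors in $\mathbb R^p$, where $p=p_n$. Put $s_n^2=\sum_k\operatorname{Var}X_{k1}$ and $\rho_n=\rho(s_n^{-1}\sum_kX_k)$. Das and Lahiri [7] assume:

- **(A.1)** The coordinates of each $X_k$ are independent and identically distributed.
- **(A.2)** All odd moments of each $X_{k1}$ vanish.
- **(A.3)** $s_n^2/n$ is bounded away from $0$ and $\infty$.
- **(A.4)** For some $l\in(1,2]$ and all $m,n\ge1$, we have $n^{m-1}\sum_kE(X_{k1}/s_n)^{2m}\le l^{-m}(2m)!/m!$.

Their main theorem is (I) below, and (II) and (III) are its complements. These are Theorems 1–3 in the arXiv version of [7].

- **(I)** If $\log p=o(\sqrt n)$, then $\rho_n\to0$.
- **(II)** There is $c_0\in(0,(1-1/l)^3]$ such that $\limsup\rho_n<\epsilon$ whenever $\log p=\epsilon\sqrt n$ with $0<\epsilon<c_0$.
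- **(III)** If the $X_{kj}$ are independent fair signs and $\limsup n^{-1/2-\eta}\log p>0$ for some $\eta>0$, then $\rho_n\not\to0$.

### Known proofs and related results

The proof of (I) in [7] quotes two non-uniform normal approximation theorems of Dasgupta [8, 9], the Berry–Esseen theorem, and a Mills ratio bound. It then sorts the endpoints of the rectangle into four ranges and maximizes a function of many variables. The argument is repeated with other parameters for (II). The proof of (III) uses Stirling's formula and three regimes of $p$.

Another route to (I) is to apply a Cramér-type moderate deviation theorem [5; 10, Chapter VIII] to each coordinate. This moves the work into the quoted theorem. Its classical proof changes the measure, estimates the new means, variances and third moments, applies the Berry–Esseen theorem, and compares the result with the Mills ratio.

Theorems for dependent coordinates reach $\log p=o(n^{1/7})$ in the work of Chernozhukov, Chetverikov and Kato [3]. Aronow and Lopatto [1] reach $\log p=o(n^{1/3})$ for bounded summands with nondegenerate covariance. Chernozhukov, Chetverikov and Koike [4] obtain the rate $n^{-1}\log^2p$ under zero skewness, but they require the summands to have a Gaussian component, which excludes random signs. None of these results contains (I).

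### What is new

The main contribution is the proof in Section 2. It establishes the following statement.

**Theorem 1.** *Let $\xi_{kj}$, for $1\le k\le n$ and $1\le j\le p$, be independent random variables whose odd moments vanish. Suppose that for every $j$ and every $m\ge1$,*

$$\sum_kE\xi_{kj}^2=1,\qquad \sum_kE\xi_{kj}^{2m}\le n^{1-m}\frac{(2m)!}{m!}. \tag{1}$$

*Let $S=(S_1,\dots,S_p)$, where $S_j=\sum_k\xi_{kj}$. Then, with an absolute constant $C_0$,*

$$\rho(S)\le C_0\Big(\frac{\log^2p}{n}+n^{-1/8}\Big).$$

Under (A.1), (A.2) and (A.4), Theorem 1 applies to $\xi_{kj}=X_{kj}/s_n$, and (I) follows at once. If $\log p=\epsilon\sqrt n$, it gives $\limsup\rho_n\le C_0\epsilon^2$. This proves (II) with $c_0=\min\{1/C_0,(1-1/l)^3\}$. Neither (A.3) nor identical distribution of the coordinates is needed.

In Section 3 we also remove the power $n^\eta$ from (III).

**Theorem 2.** *Let the $X_{kj}$ be independent fair signs.*

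*(a) $\rho_n\to0$ if and only if $\log p=o(\sqrt n)$.*

*(b) Under the hypothesis of (III), the approximation fails already on the sets $(-\infty,x]^p$.*

Part (b) is a remark in [7], for which we give a short direct proof. We do not claim that the term $n^{-1/8}$ is optimal. For i.i.d. entries, Theorems 1 and 2(a) could also be derived from Cramér's theorem.

### The idea and its sources

We trap each coordinate $W$ of $S$ between two variables $W\pm n^{-3/8}G$, where $G\ge0$ is an independent gamma variable. For each of these, the ratio of its density to $\phi$ is exactly a Gaussian average of its normalized Laplace transform; this is formula (4). A power series estimate shows that this transform is close to $1$. Since the noise has a fixed sign, removing it costs nothing. Finally, a telescoping sum passes from one coordinate to $p$ coordinates with no loss in the relative error.

Inversion along a vertical line is the saddle-point method of Daniels [6] and Richter [11]; see [2] for a modern account. Here we only need the Gaussian saddle point, which is explicit. Trapping a monotone function between one-sided averages is familiar from smoothed Perron formulas. Telescoping a difference of products is standard, and a version appears in [7, Lemma 3]. That version bounds each factor by the larger of two probabilities. We keep only the Gaussian factors that precede the current index, and this makes the case analysis unnecessary.

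We use Fourier inversion in its textbook form: if $f$ is continuous and integrable, and $\hat f(t)=\int e^{ity}f(y)\,dy$ is integrable, then $f(y)=\frac1{2\pi}\int e^{-ity}\hat f(t)\,dt$ for every $y$. The letters $C$ and $c$ denote positive absolute constants that may change from line to line.

## 2. Proof of Theorem 1

Fix a coordinate $j$. Write $\xi_k=\xi_{kj}$, $\sigma_k^2=E\xi_k^2$ and $W=S_j$. By (1), $E\cosh(s\xi_k)\le ne^{s^2/n}$ for all real $s$. Hence

$$R(z)=e^{-z^2/2}\,Ee^{zW}=\prod_k e^{-\sigma_k^2z^2/2}\,Ee^{z\xi_k}$$

is defined for all complex $z$, and each factor is an entire function.

### Step 1. The transform

**Lemma 1.** *If $|z|^2\le n/8$, then $|R(z)-1|\le e^{32|z|^4/n}-1$.*

*Proof.* Since odd moments vanish and the quadratic terms cancel, the $k$th factor is $1+w_k$ with $w_k=\sum_{m\ge2}a_{km}z^{2m}$. Multiplying the two power series gives

$$|a_{km}|\le\sum_{r=0}^m\frac{E\xi_k^{2r}}{(2r)!}\,\frac{(\sigma_k^2/2)^{m-r}}{(m-r)!}\le\frac{E\xi_k^{2m}}{2^m}\sum_{r=0}^m\frac1{r!\,(m-r)!}=\frac{E\xi_k^{2m}}{m!}.$$

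Here we used $(2r)!\ge2^rr!$ and the bound $\sigma_k^{2(m-r)}E\xi_k^{2r}\le E\xi_k^{2m}$, which follows from Jensen's inequality. By (1) and $\binom{2m}{m}\le4^m$,

$$\sum_k|w_k|\le n\sum_{m\ge2}\Big(\frac{4|z|^2}n\Big)^m\le\frac{32|z|^4}n.$$

Now use $|\prod_k(1+w_k)-1|\le\exp(\sum_k|w_k|)-1$. ∎

### Step 2. The density

Let $G$ be independent of $W$, with the gamma density $y^4e^{-y}/24$ on $y>0$. Put $V_\pm=W\pm n^{-3/8}G$, so that

$$V_-\le W\le V_+.$$

The density of $G$ is bounded and continuous on $\mathbb R$, so $V_+$ and $V_-$ have continuous densities.

**Lemma 2.** *Let $n\ge256$, let $V$ be $V_+$ or $V_-$, and let $q$ be its density. For $|x|\le n^{1/4}$,*

$$\Big|\frac{q(x)}{\phi(x)}-1\Big|\le C\Big(\frac{x^4}n+n^{-1/8}\Big), \tag{2}$$

$$P(|V|>|x|)\le Ce^{-x^2/2}. \tag{3}$$

*Proof.* Write $V=W+hG$ with $h=\pm n^{-3/8}$, and let $z=x+it$. Since $|hx|\le n^{-1/8}\le\frac12$,

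$$Ee^{zV}=e^{z^2/2}R(z)K(z),\qquad\text{where } K(z)=(1-hz)^{-5}.$$

We have

$$|K(z)|\le|ht|^{-5},\qquad |K(z)-1|\le C|hz|\le Cn^{-1/8}(1+|t|).$$

The second bound holds because $(1-w)^{-5}$ has a bounded derivative on the half-plane $\operatorname{Re}w\le\frac12$.

The function $t\mapsto Ee^{zV}$ is the Fourier transform of $y\mapsto e^{xy}q(y)$. It is integrable, since its modulus is at most $|K(z)|\,Ee^{xW}$. Invert it at $y=x$ and use $z^2/2-xz=-(x^2+t^2)/2$. This gives

$$\frac{q(x)}{\phi(x)}=\int_{-\infty}^\infty R(x+it)\,K(x+it)\,\phi(t)\,dt. \tag{4}$$

Put $T=\sqrt n/16$. For $|t|\le T$ we have $|z|^2\le n/8$ and

$$\frac{32|z|^4}{n}\le\frac{64(x^4+t^4)}{n}\le64+\frac{t^2}4.$$

Lemma 1 and the inequality $e^u-1\le ue^u$ therefore give

$$|R(z)|\le Ce^{t^2/4},\qquad |R(z)-1|\le C\,\frac{x^4+t^4}n\,e^{t^2/4}\qquad(|t|\le T). \tag{5}$$

In particular, replacing $K$ by $1$ on $[-T,T]$ changes the integral in (4) by at most $Cn^{-1/8}$.

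For $|t|>T$, the trivial bound $|Ee^{zW}|\le Ee^{xW}$ gives $|R(z)|\phi(t)\le R(x)\le C$. This range therefore contributes at most $C|h|^{-5}T^{-4}\le Cn^{-1/8}$ to (4). Thus

$$\Big|\frac{q(x)}{\phi(x)}-\int_{-T}^TR(x+it)\phi(t)\,dt\Big|\le Cn^{-1/8}. \tag{6}$$

By (5) and $\int_{|t|>T}\phi\le T^{-2}$, the integral in (6) differs from $1$ by at most $C(x^4+1)/n$. This proves (2).

Finally, $Ee^{\pm xV}=e^{x^2/2}R(\pm x)K(\pm x)\le Ce^{x^2/2}$, so Markov's inequality gives (3). ∎

### Step 3. Rectangles

Put $L=\sqrt{2\log(pn)}$ and $\delta=L^4/n+n^{-1/8}$. Since $\delta\le C(n^{-1}\log^2p+n^{-1/8})$, it suffices to prove $\rho(S)\le C\delta$. We may assume $n\ge256$ and $L\le n^{1/4}$, because otherwise $\delta>\frac12$.

Let $B\subset\mathbb R$ be a half-line. Integrate (2) against $\phi$ over $B\cap[-L,L]$. Outside $[-L,L]$, use (3) and the Gaussian tail bound $2e^{-L^2/2}$. We obtain

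$$|P(V_\pm\in B)-\gamma(B)|\le C\delta\,\gamma(B)+\frac C{pn}.$$

Since $B$ is a half-line, $P(W\in B)$ lies between $P(V_-\in B)$ and $P(V_+\in B)$. It therefore satisfies the same bound.

Now let $A=I_1\times\dots\times I_p$ be a nonempty rectangle, and put $u_j=P(S_j\notin I_j)$ and $v_j=1-\gamma(I_j)$. The complement of $I_j$ is a disjoint union of at most two half-lines, so

$$|u_j-v_j|\le C\delta v_j+\frac C{pn}.$$

By independence, $P(S\in A)=\prod_j(1-u_j)$ and $P(Z\in A)=\prod_j(1-v_j)$. Replace $u_j$ by $v_j$ for $j=1,\dots,p$ in turn. All factors lie in $[0,1]$, so

$$
\begin{aligned}
|P(S\in A)-P(Z\in A)|&\le\sum_{j=1}^p|u_j-v_j|\prod_{r<j}(1-v_r)\\
&\le C\delta\sum_{j=1}^pv_j\prod_{r<j}(1-v_r)+\frac Cn.
\end{aligned}
$$

The last sum equals $1-\prod_j(1-v_j)\le1$. Hence $\rho(S)\le C\delta$, and Theorem 1 is proved. ∎

## 3. Proof of Theorem 2

The variables $\xi_{kj}=X_{kj}/\sqrt n$ satisfy (1), and

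$$R(z)=e^{-z^2/2}\cosh^n(z/\sqrt n).$$

Write $Q(x)=\gamma((x,\infty))$. Integrating $\phi$ over $[x,x+1/x]$ gives

$$Q(x)\ge c\,x^{-1}e^{-x^2/2}\qquad(x\ge1). \tag{7}$$

**(a)** Sufficiency follows from Theorem 1, so we prove necessity.

Near $w=0$ we have $\log\cosh w=w^2/2-w^4/12+O(|w|^6)$. Hence, for each fixed $t$,

$$\sup_{|x|\le n^{1/4}}\big|R(x+it)-e^{-x^4/(12n)}\big|\to0.$$

By (5), dominated convergence applies to the integral in (6). Thus the density $q$ of $V_+$ satisfies

$$\frac{q(x)}{\phi(x)}=e^{-x^4/(12n)}+o(1)\qquad\text{uniformly for }|x|\le n^{1/4}. \tag{8}$$

Suppose that $\log p$ is not $o(\sqrt n)$. Pass to a subsequence on which $\log p\ge a^2\sqrt n$ for some fixed $a\in(0,1)$. Put

$$b=an^{1/4},\qquad v=Q(b),\qquad d=\lfloor1/v\rfloor,\qquad\theta=e^{-a^4/12}<1.$$

By (7), $d\le p$ for large $n$, and $e^{-\sqrt n/2}=o(v)$. By (8) and (3),

$$P(W>b)\le P(b<V_+\le n^{1/4})+P(V_+>n^{1/4})\le(\theta+o(1))\,v.$$

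Take $A=(-\infty,b]^d\times\mathbb R^{p-d}$. Then $P(Z\in A)=(1-v)^d\to e^{-1}$, while $\liminf P(S\in A)\ge e^{-\theta}>e^{-1}$. So $\rho_n\not\to0$.

**(b)** After decreasing $\eta$, pass to a subsequence on which $\log p\ge n^{1/2+\eta}$. Define $x$ by $Q(x)=1/p$. Then $x\to\infty$, and (7) gives $p\le Cxe^{x^2/2}$. For large $n$ it follows that $x^2\ge\log p$, and so $x^4/n\ge x^{8\eta/(1+2\eta)}$.

For $s>0$ we have $s^2/2-\log\cosh s\ge c\min(s^4,s^2)$. Indeed, the left side is positive and continuous, and it is asymptotic to $s^4/12$ at $0$ and to $s^2/2$ at $\infty$. By Markov's inequality,

$$pP(W>x)\le pe^{-x^2/2}R(x)\le Cx\exp\{-c\min(x^4/n,x^2)\}\to0.$$

For $A=(-\infty,x]^p$ we therefore have $P(S\in A)\to1$, while $P(Z\in A)=(1-1/p)^p\to e^{-1}$. ∎
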